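\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\stab}{\stackrel{d_{st}}{\longrightarrow}}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A short proof of the central limit theorem for the maximal rank test in diffusion models with noise}
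\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the stable central limit theorem of Fissler and Podolskij for squared determinants of pre-averaged and randomly perturbed observations of a noisy diffusion. One polynomial symmetry reduces the statistic to a weighted sum of i.i.d.\ vectors whose law does not depend on the sample size. The classical central limit theorem then suffices. The proof works under the original assumptions on the model and for every pair of weight functions. We also show that the conditions originally imposed on the weight functions do not always equalize the two centering terms, and we obtain a valid rank test by subsampling.
\end{abstract}

\section{Introduction}\label{sec1}

How many independent Brownian motions drive a multivariate price process? For a continuous It\^o semimartingale, the answer is the largest rank that its volatility matrix attains during the observation period. At very high frequencies the price is seen only through microstructure noise, and the data take the form
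\begin{equation}\label{model}
Y_{i\Delta_n}=X_{i\Delta_n}+\ep_{i\Delta_n},\qquad dX_t=b_t\,dt+\sigma_t\,dW_t,\qquad 0\le i\le [T/\Delta_n].
\end{equation}
Here $X$ takes values in $\R^d$, the horizon $T$ is fixed and $\Delta_n\to0$.

In the absence of noise the question was studied by Jacod, Lejay and Talay \cite{JLT08}, and then by Jacod and Podolskij \cite{JP13}, who introduced a random perturbation of the data. Fissler and Podolskij \cite{FP14} treated the model \eqref{model} by combining this perturbation with the pre-averaging method of \cite{JLMPV09,PV09}. Their main result, \cite[Theorem 4.12]{FP14}, is a joint stable central limit theorem for two sums of squared determinants. (All statements and numbers quoted from \cite{FP14} refer to the arXiv version of 2014.) Later rank tests use eigenvalues in place of determinants; see \cite{RW23,S26}. We know of no other proof of the theorem.

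The proof in \cite{FP14} follows the plan of \cite{JP13}. It expands determinants to second order and examines the parity of the resulting products. It removes the discretization of the weights through a computation of the limiting moments. Finally it checks the five conditions of Jacod's theorem \cite[Theorem IX.7.28]{JS03}, and this requires the martingale representation theorem and a separate treatment of the martingales generated by the noise.

The present paper replaces these steps with three observations. First, the discretization errors are small enough to go directly into the remainder of the stochastic expansion. The innovations of the blocks are then i.i.d., with a law that is free of $n$. Second, the normalized squared determinant is a polynomial with a single sign symmetry. This centers its first order correction, which therefore never has to be computed. Third, the leading term is a polynomial in the coefficients of $X$, so coefficients and innovations separate. The only limit theorem we then need is the central limit theorem for i.i.d.\ vectors. No result of \cite{FP14} or \cite{JP13} is used.

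Several ingredients are borrowed. The It\^o expansion of a block and the use of the reflection $W\mapsto-W$ come from \cite{JP13,FP14}. The passage from joint to stable convergence goes back to R\'enyi \cite{R63} and to Aldous and Eagleson \cite{AE78}. Approximating random weights by step processes is also classical; see \cite{CNP14} and, for related limit theorems, \cite{R80,KP91}. Our contribution is the reduction that makes these elementary tools sufficient.

To turn the theorem into a test, the two statistics must have the same centering. In \cite[Proposition 4.9(ii)]{FP14} this is deduced from four integral conditions on the weight functions. We show by an example that these conditions are not sufficient. The central limit theorem is unaffected, and the test can be repaired by sparse sampling, a device familiar from \cite{ZMA05}.

Section \ref{sec2} fixes the model, and Section \ref{sec3} collects the elementary facts on determinants and pre-averaging that we need. The results are stated in Section \ref{sec4} and proved in Section \ref{sec5}.

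\section{The setting and main assumptions}\label{sec2}

Let $(\Omega,\F,(\F_t)_{t\in[0,T]},\PP)$ satisfy the usual conditions and carry a $q$-dimensional $(\F_t)$-Brownian motion $W$. The latent process is
\begin{equation}\label{X}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s,
\end{equation}
with $b_t\in\R^d$ and $\sigma_t\in\R^{d\times q}$. The two assumptions below are those of \cite{FP14}.

\medskip\noindent\textbf{Assumption (A):} We have
\begin{equation}\label{A}
d\sigma_t=a_t\,dt+v_t\,dW_t,\qquad db_t=a'_t\,dt+v'_t\,dW_t,\qquad dv_t=a''_t\,dt+v''_t\,dW_t,
\end{equation}
with adapted coefficients of the appropriate dimensions. The process $J:=(a,v',v'')$ is c\`adl\`ag, and $a',a''$ are locally bounded. \hfill$\Box$

\medskip
Our convention is $(v\,dW)^{lm}=\sum_kv^{lkm}dW^k$. Let $\G_0$ be the completed $\sigma$-field generated by all processes in \eqref{X} and \eqref{A}.

\medskip\noindent\textbf{Assumption (E):} The variables $\ep_t$, $t\in[0,T]$, are i.i.d.\ with law $\mathcal N_d(0,\Sigma)$, and the process $\ep$ is independent of $\G_0$. \hfill$\Box$

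\medskip
The matrix $\Sigma$ may be singular. We set $\G=\G_0\vee\sigma(\ep)$ and $\Xi_t=(\sigma_t,v_t,b_t)$. The maximal rank and the associated hypotheses are
\[
R_T=\sup_{t\in[0,T)}\rank(\sigma_t),\qquad \Omega_T^r=\{R_T=r\},\qquad\Omega_T^{\le r}=\{R_T\le r\}.
\]

\section{Matrix perturbation and pre-averaging}\label{sec3}

\subsection{Matrix perturbation}

For $d\times d$ matrices $A,B$, define $\gamma_k(A,B)$ by
\[
\det(A+\la B)=\sum_{k=0}^d\la^{d-k}\gamma_k(A,B).
\]
By multilinearity, $\gamma_k(A,B)$ is a sum of determinants that take $k$ columns from $A$ and the others from $B$. Thus $\gamma_k(-A,B)=(-1)^k\gamma_k(A,B)$, and $\gamma_k(A,B)=0$ for $k>\rank(A)$. Given $r\in\{0,\ldots,d\}$, we introduce the polynomial
\[
P(A,B,\la)=\Big(\sum_{k=0}^r\la^{r-k}\gamma_k(A,B)\Big)^2.
\]
It satisfies
\begin{gather}
P(A,B,\la)=\la^{2(r-d)}\det(A+\la B)^2\qquad\text{if }\rank(A)\le r\text{ and }\la>0,\label{P1}\\
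P(A,B,0)=\gamma_r(A,B)^2,\qquad P(-A,B,\la)=P(A,B,-\la).\label{P2}
\end{gather}
The central limit theorem uses nothing else about determinants.

\subsection{Pre-averaging}

A \emph{weight function} is a continuous, piecewise $C^1$ function $g\colon[0,1]\to\R$ with piecewise Lipschitz derivative, such that $g(0)=g(1)=0$ and $g\not\equiv0$. We write $\psi_1(g)=\int_0^1g'(s)^2ds$ and $\psi_2(g)=\int_0^1g(s)^2ds$; both are positive. Choose integers $k_n$ with
\[
k_n\Delta_n^{2/3}=\theta+o(\Delta_n^{1/6}),\qquad\theta\in(0,\infty),
\]
and put $u_n=k_n\Delta_n$. Then $k_nu_n^2=\theta^3+o(\sqrt{u_n})$. For $\ka=1,2$, the pre-averaged increment of a process $V$ over $[t,t+\ka u_n)$ is
\begin{equation}\label{pre}
\overline V(g)_t^\ka=\sum_{l=1}^{k_n-1}g(l/k_n)\big(V_{t+\ka l\Delta_n}-V_{t+\ka(l-1)\Delta_n}\big).
\end{equation}

We need two facts about \eqref{pre}. Let $g^n$ be equal to $g(l/k_n)$ on $((l-1)/k_n,l/k_n]$. Since $g$ is Lipschitz, for a continuous semimartingale $V$ we have
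\begin{equation}\label{disc}
\overline V(g)_t^\ka=\int_t^{t+\ka u_n}g^n\Big(\frac{s-t}{\ka u_n}\Big)dV_s,\qquad\sup_{(0,1]}|g^n-g|=O(u_n^2).
\end{equation}
For the noise, summation by parts gives
\[
\overline\ep(g)_t^\ka=\sum_{l=0}^{k_n-1}\big(g(l/k_n)-g((l+1)/k_n)\big)\,\ep_{t+\ka l\Delta_n},
\]
which involves only times in $[t,t+\ka u_n)$. The sum $\varsigma_n^2$ of the squared coefficients satisfies $k_n\varsigma_n^2=\psi_1(g)+O(1/k_n)$. Hence
\begin{equation}\label{noise}
\overline\ep(g)_t^\ka\sim\mathcal N_d(0,\varsigma_n^2\Sigma),\qquad\frac{\varsigma_n}{\ka u_n}=\nu(g,\ka)+o(\sqrt{u_n}),\qquad\nu(g,\ka):=\frac1\ka\Big(\frac{\psi_1(g)}{\theta^3}\Big)^{1/2}.
\end{equation}

\section{Main results}\label{sec4}

Throughout, we fix $r\in\{0,\ldots,d\}$ and two weight functions $g_1=g$ and $g_2=h$.

\subsection{Test statistic}

Let $W'$ be a $d$-dimensional Brownian motion on $(\Omega,\F,\PP)$ that is independent of $\G$, and let $\widetilde\sigma$ be a deterministic positive definite matrix. The perturbed data are $Z^{n,\ka}=Y+\sqrt{\ka u_n}\,\widetilde\sigma W'$. Put
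\[
\delta_n=3du_n,\qquad t_i^\ka=(3i+\ka-1)du_n,\qquad I_i^\ka=[t_i^\ka,t_i^\ka+d\ka u_n).
\]
The \emph{blocks} $I_i^1$ and $I_i^2$ partition $[i\delta_n,(i+1)\delta_n)$. The index $i$ always ranges over $0,\ldots,[T/\delta_n]-1$. Let $M_i^\ka$ be the $d\times d$ matrix with columns
\[
(\ka u_n)^{-1/2}\,\overline{Z^{n,\ka}}(g_\ka)^\ka_{t_i^\ka+(j-1)\ka u_n},\qquad j=1,\ldots,d.
\]
The statistics of \cite{FP14} are
\[
S_T^{n,\ka}=\delta_n\sum_i\det(M_i^\ka)^2,\qquad\ka=1,2.
\]

\subsection{Notation}\label{sec4.2}

Let $\chi=(w,w',e)$ have independent components. Here $w$ and $w'$ are Brownian motions on $[0,d]$ of dimensions $q$ and $d$, and $e=(e_1,\ldots,e_d)$ consists of i.i.d.\ $\mathcal N_d(0,\Sigma)$ vectors. Write $G_j(s)=g_\ka(s-j+1)1_{(j-1,j]}(s)$. For a point $x=(x_\sigma,x_v,x_b)$ in the state space of $\Xi$, let $A(x,\chi)$ and $B(x,\chi)$ be the matrices whose $j$th columns are
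\begin{align*}
A(x,\chi)_j&=x_\sigma\int_0^dG_j(s)\,dw_s,\\
B(x,\chi)_j&=x_b\int_0^dG_j(s)\,ds+\int_0^dG_j(s)(x_vw_s)\,dw_s+\widetilde\sigma\int_0^dG_j(s)\,dw'_s+\nu(g_\ka,\ka)\,e_j.
\end{align*}
Under $w\mapsto-w$, the matrix $A$ changes sign and $B$ does not. We set
\[
F_\ka(x,\chi)=\gamma_r\big(A(x,\chi),B(x,\chi)\big)^2,\qquad\Gamma_\ka(x)=\E[F_\ka(x,\chi)],\qquad\Gamma'_\ka(x)=\Var[F_\ka(x,\chi)].
\]
By Brownian scaling, $\Gamma_\ka(x)$ and $\Gamma'_\ka(x)$ are the quantities that \cite{FP14} denotes by $\Gamma_r(\underline u,g_\ka,\ka)$ and $\Gamma'_r(\underline u,g_\ka,\ka)$, with $\underline u=(x_\sigma,\widetilde\sigma,x_v,x_b,\Sigma)$.

\subsection{Law of large numbers}

\begin{theo}\label{th1}
Under (A) and (E) we have, on $\Omega_T^{\le r}$ and for $\ka=1,2$,
\[
(\ka u_n)^{r-d}S_T^{n,\ka}\toop S_T^\ka:=\int_0^T\Gamma_\ka(\Xi_t)\,dt.
\]
On $\Omega_T^r$, both $S_T^\ka$ and $\int_0^T\Gamma'_\ka(\Xi_t)\,dt$ are strictly positive.
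\end{theo}

\subsection{Central limit theorem and testing procedure}

We write $U_n\stab U$ on an event $\Omega'$ if $U$ lives on an extension of $(\Omega,\F,\PP)$ and
\[
\E[1_{\Omega'}\Lambda\,\phi(U_n)]\to\widetilde\E[1_{\Omega'}\Lambda\,\phi(U)]
\]
for all bounded $\F$-measurable $\Lambda$ and all bounded continuous $\phi$. It suffices to take $\phi$ bounded and Lipschitz, and the convergence then holds jointly with any $\F$-measurable random vector; see \cite{AE78}. Define
\[
U_T^{n,\ka}=u_n^{-1/2}\big((\ka u_n)^{r-d}S_T^{n,\ka}-S_T^\ka\big).
\]
The main theorem is the following.

\begin{theo}\label{th2}
Assume (A) and (E), and let $g,h$ be arbitrary weight functions. Then, on $\Omega_T^{\le r}$,
\[
(U_T^{n,1},U_T^{n,2})\stab(U_T^1,U_T^2).
\]
Conditionally on $\G$, the limit is centered normal with covariance matrix
\[
\diag\Big(3d\int_0^T\Gamma'_1(\Xi_t)\,dt,\ 3d\int_0^T\Gamma'_2(\Xi_t)\,dt\Big).
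\]
\end{theo}

\begin{rem}\rm
Theorem 4.12 of \cite{FP14} is the special case in which
\begin{equation}\label{match}
\psi_1(h)=4\psi_1(g),\qquad\psi_2(h)=\psi_2(g),\qquad\int_0^1h=\int_0^1g,\qquad\int_0^1sh(s)^2ds=\int_0^1sg(s)^2ds.
\end{equation}
As in that paper, the convergence is stable with respect to all of $\F$. The law of the limit is described given $\G$ because the limit may be correlated with $W'$. An explicit representation is given at \eqref{limit}. \hfill$\Box$
\end{rem}

The rank is estimated by
\[
\widehat R_T^n=d-\log_2\big(S_T^{n,2}/S_T^{n,1}\big).
\]
By Theorem \ref{th1}, this converges to $r+\log_2(S_T^1/S_T^2)$ on $\Omega_T^r$, so we need $S_T^1=S_T^2$. Proposition 4.9(ii) of \cite{FP14} asserts that \eqref{match} implies $\Gamma_1=\Gamma_2$. Its proof factorizes an expectation over the columns of $(A,B)$, but these columns need not be independent when $x_v\ne0$. The assertion itself can fail. Let $\tau(g)$ denote the variance of the probability density $g^2/\psi_2(g)$.

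\begin{prop}\label{prop:ex}
Let $d=q=3$ and $dX_t=(1,W_t^2,W_t^3)^\star dW_t^1$, where superscripts denote components. Then (A) holds and $R_T=1$. If $g,h$ satisfy \eqref{match}, then for $r=1$
\[
S_T^1-S_T^2=2T\psi_2(g)^3\big(\tau(h)-\tau(g)\big).
\]
For the pair $g,h$ of \cite[Example 4.10]{FP14}, this difference is strictly positive.
\end{prop}

There is a simple way to obtain $\Gamma_1=\Gamma_2$. Suppose that $4$ divides $k_n$, which can be arranged without affecting the condition on $k_n$. Take $h=g$, and for $\ka=2$ keep only every fourth of the observations in \eqref{pre}:
\begin{equation}\label{thin}
\overline V(g)_t^2=\sum_{l=1}^{k_n/4-1}g(4l/k_n)\big(V_{t+8l\Delta_n}-V_{t+8(l-1)\Delta_n}\big).
\end{equation}
The window still has length $2u_n$. Define
\[
\widehat V_T^n=\frac{3d\,\delta_n}{(\log2)^2}\sum_i\Big(\frac{\det(M_i^1)^2}{S_T^{n,1}}-\frac{\det(M_i^2)^2}{S_T^{n,2}}\Big)^2.
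\]

\begin{cor}\label{cor}
Assume (A) and (E), and use \eqref{thin} for $\ka=2$. Then Theorems \ref{th1} and \ref{th2} hold with $\Gamma_1,\Gamma'_1$ in place of $\Gamma_2,\Gamma'_2$. Moreover,
\[
\frac{\widehat R_T^n-R_T}{(u_n\widehat V_T^n)^{1/2}}\stab\Phi,
\]
where $\Phi$ is standard normal and independent of $\G$. Let $z_{1-\alpha/2}$ be the $(1-\alpha/2)$-quantile of $\Phi$. The test that rejects $R_T=r$ when $|\widehat R_T^n-r|>z_{1-\alpha/2}(u_n\widehat V_T^n)^{1/2}$ is consistent. It has asymptotic level $\alpha$ given any $\G$-measurable subset of $\Omega_T^r$ of positive probability.
\end{cor}

\section{Proofs}\label{sec5}

Subsection \ref{sec5.1} sets up the bounds and the innovations, and Subsection \ref{sec5.2} expands one block. In Subsection \ref{sec5.3} the statistic is reduced to a weighted sum of i.i.d.\ vectors, whose limit is found in Subsection \ref{sec5.4}. This completes the proof of Theorem \ref{th2}. The other statements are proved in Subsections \ref{sec5.5} and \ref{sec5.6}.

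We write $\la=\sqrt{\ka u_n}$, assume $\la\le1$, and drop $\ka$ from the notation while it is fixed.

\subsection{Preliminaries}\label{sec5.1}

Truncate every entry of $a,a',a'',v',v'',\sigma_0,b_0,v_0$ at the levels $\pm m$, and rebuild $v,b,\sigma,X$ from \eqref{A} and \eqref{X}. The new model is $\G_0$-measurable and satisfies (A). It agrees with the old one on an event whose probability tends to one as $m\to\infty$. On that event the statistics, the sets $\Omega_T^{\le r}$ and the limit \eqref{limit} below also agree. We may therefore assume that the eight truncated quantities are bounded.

For random variables, $O(\cdot)$ and $o(\cdot)$ refer to the $L^p$-norms for all $p<\infty$, uniformly in $i$ and in time. Constants are denoted by $K$.

Let $Q$ be a polynomial. By It\^o's formula and the Burkholder--Davis--Gundy inequality, the process $Q(\Xi)$, its drift and its volatility are all $O(1)$. Consequently,
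\begin{equation}\label{riemann}
Q(\Xi_t)-Q(\Xi_s)=O(|t-s|^{1/2}),\qquad\delta_n\sum_iQ(\Xi_{t_i})-\int_0^TQ(\Xi_t)\,dt=O(\delta_n).
\end{equation}
Indeed, the second difference equals $\varphi_n(0)Q(\Xi_0)+\int_0^T\varphi_n(t)\,dQ(\Xi_t)$, where the deterministic function $\varphi_n(t)=\delta_n\#\{i:t_i\ge t\}-(T-t)$ is bounded by $2\delta_n$.

The \emph{innovation} $\chi_i=(w,w',e)$ of the block $I_i$ is given by
\[
w_s=\frac{W_{t_i+\la^2s}-W_{t_i}}{\la},\qquad w'_s=\frac{W'_{t_i+\la^2s}-W'_{t_i}}{\la},\qquad e_j=\frac{\overline\ep(g_\ka)^\ka_{t_i+(j-1)\la^2}}{\varsigma_n}.
\]
By \eqref{noise}, it has exactly the law of $\chi$ in Subsection \ref{sec4.2}, for all $i$ and all large $n$. Put
\[
\HH_t=(\F_t\cap\G_0)\vee\sigma(W'_s:s\le t)\vee\sigma(\ep_s:s<t).
\]
Since $\G_0$, $W'$ and $\ep$ are independent, $\chi_i$ is independent of $\HH_{t_i}$. It is measurable with respect to $\HH_t$ once $t$ reaches the end of $I_i$. Hence, if each $\Theta_i$ is a square integrable function of $\chi_i$ and of $\HH_{t_i}$-measurable variables, orthogonality gives
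\begin{equation}\label{orth}
\E[\Theta_i\,|\,\HH_{t_i}]=0\ \text{ for all }i\quad\Longrightarrow\quad\E\Big[\Big(\sqrt{\delta_n}\sum_i\Theta_i\Big)^2\Big]\le T\max_i\E[\Theta_i^2].
\end{equation}

\subsection{The stochastic decomposition}\label{sec5.2}

\begin{lem}\label{lem1}
Let $A_i=A(\Xi_{t_i},\chi_i)$ and $B_i=B(\Xi_{t_i},\chi_i)$. Then
\[
M_i=A_i+\la B_i+\la^2(C_i+D_i),
\]
where all four matrices are $O(1)$. The matrix $C_i$ is a function of $J_{t_i}$ and $w$ that is odd in $w$, and $\delta_n\sum_i\E[\|D_i\|^2]\to0$.
\end{lem}

\begin{proof}
For a process $V$ write $\widehat V_s=V_{t_i+\la^2s}$, $0\le s\le d$. Then $\la^{-1}d\widehat X_s=\widehat\sigma_s\,dw_s+\la\widehat b_s\,ds$. By \eqref{disc}, replacing $g_\ka^n$ with $g_\ka$ in the contributions of $X$ and $W'$ to $M_i$ costs $O(\la^4)$. By \eqref{noise}, the noise contributes $\la(\nu(g_\ka,\ka)+o(\la))e_j$ to the $j$th column. This column is therefore
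\begin{equation}\label{column}
\int_0^dG_j(s)\big(\widehat\sigma_s\,dw_s+\la\widehat b_s\,ds+\la\widetilde\sigma\,dw'_s\big)+\la\nu(g_\ka,\ka)e_j+o(\la^2).
\end{equation}
As $a'$ and $a''$ are bounded, \eqref{A} gives
\begin{align*}
\widehat\sigma_s&=\sigma_{t_i}+\la v_{t_i}w_s+\la^2\Big(\int_0^s\widehat a_y\,dy+\int_0^s\!\Big(\int_0^y\widehat v''_z\,dw_z\Big)dw_y\Big)+O(\la^3),\\
\widehat b_s&=b_{t_i}+\la\int_0^s\widehat v'_y\,dw_y+O(\la^2).
\end{align*}
Inserting this into \eqref{column}, we get $M_i=A_i+\la B_i+\la^2\mathcal C(\widehat J)+o(\la^2)$. Here $\mathcal C$ is the linear map that sends a bounded adapted triple $\mathbf f=(f,f',f'')$ to the matrix with columns
\[
\int_0^dG_j(s)\Big[\Big(\int_0^sf_y\,dy+\int_0^s\!\Big(\int_0^yf''_z\,dw_z\Big)dw_y\Big)dw_s+\Big(\int_0^sf'_y\,dw_y\Big)ds\Big].
\]
Let $C_i=\mathcal C(J_{t_i})$, with an argument that is constant in time. Each of its three terms contains $dw$ once or three times, so $C_i$ is odd in $w$. The remainder is $D_i=\mathcal C(\widehat J-J_{t_i})+o(1)$. All four matrices are $O(1)$ by the Burkholder--Davis--Gundy inequality.

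The It\^o isometry and the Cauchy--Schwarz inequality give $\E[\|\mathcal C(\mathbf f)\|^2]\le K\,\E\int_0^d\|\mathbf f_s\|^2ds$. Since $\delta_n\le3d\la^2$, it follows that
\[
\delta_n\sum_i\E[\|D_i\|^2]\le K\,\E\int_0^T\sum_i1_{I_i}(t)\|J_t-J_{t_i}\|^2\,dt+o(1).
\]
The paths of $J$ are continuous at almost every $t$, so the right side tends to $0$ by bounded convergence.
\end{proof}

\subsection{Reduction to a weighted sum}\label{sec5.3}

The function $x\mapsto F_\ka(x,\chi)$ is a polynomial of degree at most $2d$. Its coefficients have moments of all orders and are even in $w$. Let $p(x)$ be the vector of all monomials of degree at most $2d$. Centering the coefficients, we obtain a centered vector $\eta^\ka(\chi)$, even in $w$, such that
\begin{equation}\label{sep}
F_\ka(x,\chi)=\Gamma_\ka(x)+p(x)^\star\eta^\ka(\chi),\qquad\Gamma'_\ka(x)=p(x)^\star\Cov(\eta^\ka)\,p(x).
\end{equation}
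In particular, $\Gamma_\ka$ and $\Gamma'_\ka$ are polynomials. Put $H_t=p(\Xi_t)$ and $\eta_i^\ka=\eta^\ka(\chi_i^\ka)$.

\begin{lem}\label{lem2}
On $\Omega_T^{\le r}$ we have $\displaystyle U_T^{n,\ka}-\sqrt{3d\,\delta_n}\sum_iH_{t_i^\ka}^\star\eta_i^\ka\toop0$.
\end{lem}

\begin{proof}
On the whole of $\Omega$, define
\[
\xi_i=P(A_i,B_i+\la C_i+\la D_i,\la),\qquad\zeta_i(z)=P(A_i,B_i+zC_i,z),\quad z\in\R.
\]
On $\Omega_T^{\le r}$ we have $\rank(A_i)\le\rank(\sigma_{t_i})\le r$. There, by \eqref{P1} and Lemma \ref{lem1},
\begin{equation}\label{xi}
(\ka u_n)^{r-d}\det(M_i)^2=\xi_i.
\end{equation}
Since $P$ is a polynomial and $A_i,B_i,C_i,D_i$ are $O(1)$, Taylor's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{taylor}
\xi_i=\zeta_i(0)+\la\zeta_i'(0)+\la\rho_i,\qquad\E[|\rho_i|]\le K\big(\la+\E[\|D_i\|^2]^{1/2}\big),
\end{equation}
where $\zeta_i'(0)$ and $\rho_i$ are $O(1)$.

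The reflection $w\mapsto-w$ preserves the $\HH_{t_i}$-conditional law of $\chi_i$ and sends $(A_i,B_i,C_i)$ to $(-A_i,B_i,-C_i)$. By \eqref{P2} it sends $\zeta_i(z)$ to $\zeta_i(-z)$, and hence $\zeta_i'(0)$ to $-\zeta_i'(0)$. Thus $\E[\zeta_i'(0)\,|\,\HH_{t_i}]=0$. From \eqref{orth} and Lemma \ref{lem1} we conclude that
\[
u_n^{-1/2}\delta_n\sum_i\big(\xi_i-\zeta_i(0)\big)=\sqrt\ka\,\delta_n\sum_i\zeta_i'(0)+\sqrt\ka\,\delta_n\sum_i\rho_i\longrightarrow0\qquad\text{in }L^1.
\]
Finally, $\zeta_i(0)=\Gamma_\ka(\Xi_{t_i})+H_{t_i}^\star\eta_i$ by \eqref{P2} and \eqref{sep}. Apply \eqref{riemann} with $Q=\Gamma_\ka$ and note that $u_n^{-1/2}\delta_n=\sqrt{3d\,\delta_n}$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}\label{sec5.4}

We first treat the sums without weights. Let $L^n=(L^{n,1},L^{n,2})$, where
\[
L_t^{n,\ka}=\sqrt{\delta_n}\sum_{i:\,t_i^\ka<t}\eta_i^\ka.
\]

\begin{lem}\label{lem3}
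The finite-dimensional marginals of $L^n$ converge stably to those of a Brownian motion $L=(L^1,L^2)$. The process $L$ is independent of $\G$, and its covariance per unit time is $\diag(\Cov(\eta^1),\Cov(\eta^2))$.
\end{lem}

\begin{proof}
Consider the vectors
\begin{equation}\label{iid}
\Big(\eta_i^1,\ \eta_i^2,\ \frac{W_{(i+1)\delta_n}-W_{i\delta_n}}{\sqrt{\delta_n}},\ \frac{W'_{(i+1)\delta_n}-W'_{i\delta_n}}{\sqrt{\delta_n}}\Big).
\end{equation}
They are a fixed function of $(\chi_i^1,\chi_i^2)$. So they are i.i.d., centered and square integrable, with a law free of $n$. The first two components are independent. Being even in $w$, both are uncorrelated with the third. By the classical central limit theorem, the finite-dimensional distributions of $(L^n,W,W')$ converge to those of $(L,W,W')$, with
\[
L=\Pi W'+\widetilde\Pi\widetilde W.
\]
Here $\Pi$ and $\widetilde\Pi$ are constant matrices, and $\widetilde W$ is a Brownian motion on an extension that is independent of $\F$. This $L$ has the stated covariance and is independent of $\G$.

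Any $m$ fixed values of $\ep$ enter at most $m$ of the vectors \eqref{iid}. Deleting these terms changes $L^n$ by $O(\sqrt{\delta_n})$ and makes $(L^n,W,W')$ independent of those values. Hence the convergence holds jointly with finitely many values of $\ep$.

Let $\phi$ be a bounded continuous function of finitely many values of a path. We have shown that
\begin{equation}\label{stable}
\E[\Lambda\,\phi(L^n)]\to\widetilde\E[\Lambda\,\phi(L)]
\end{equation}
whenever $\Lambda$ is a bounded continuous function of finitely many values of $W,W',\ep$. Such variables are dense in $L^1(\mathcal K)$, where $\mathcal K=\sigma(W,W',\ep)$. So \eqref{stable} holds for all $\Lambda\in L^1(\mathcal K)$. For a bounded $\F$-measurable $\Lambda$, neither side changes when $\Lambda$ is replaced by $\E[\Lambda\,|\,\mathcal K]$. Thus \eqref{stable} holds for every such $\Lambda$.
\end{proof}

Since $H$ is continuous and $\G$-measurable while $L$ is independent of $\G$, we can define
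\begin{equation}\label{limit}
U_T^\ka=\sqrt{3d}\int_0^TH_t^\star\,dL_t^\ka,\qquad\ka=1,2.
\end{equation}
Given $\G$, these are Wiener integrals with respect to independent Brownian motions. By \eqref{sep}, their conditional law is the one stated in the theorem.

Let $H_t^m=H_{lT/m}$ for $t\in[lT/m,(l+1)T/m)$. For fixed $m$, Lemma \ref{lem3} gives, jointly for $\ka=1,2$,
\[
\sqrt{\delta_n}\sum_i(H^m_{t_i^\ka})^\star\eta_i^\ka=\sum_{l=0}^{m-1}H_{lT/m}^\star\big(L^{n,\ka}_{(l+1)T/m}-L^{n,\ka}_{lT/m}\big)\stab\int_0^T(H_t^m)^\star\,dL_t^\ka.
\]
By \eqref{riemann}, $\sup_{t<T}\E[\|H_t-H_t^m\|^2]\le K/m$. By \eqref{orth} and the It\^o isometry, replacing $H^m$ with $H$ therefore changes either side by at most $K/\sqrt m$ in $L^2$, uniformly in $n$. Test against a bounded Lipschitz function, and let first $n\to\infty$ and then $m\to\infty$. This gives
\[
\Big(\sqrt{3d\,\delta_n}\sum_iH_{t_i^\ka}^\star\eta_i^\ka\Big)_{\ka=1,2}\stab(U_T^1,U_T^2).
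\]
Together with Lemma \ref{lem2}, this proves Theorem \ref{th2}. \hfill$\Box$

\subsection{Proof of Theorem \ref{th1} and Corollary \ref{cor}}\label{sec5.5}

\begin{proof}[Proof of Theorem \ref{th1}]
The convergence follows from Theorem \ref{th2}. On $\Omega_T^r$, the set of $t<T$ with $\rank(\sigma_t)=r$ is non-empty, and it is open because the rank is lower semicontinuous. So it suffices to show that $F_\ka(x,\chi)$ has no atoms when $\rank(x_\sigma)=r$. We use the fact that a non-constant polynomial of a random vector with a density has no atoms.

We have $A=x_\sigma N$, where the $q\times d$ matrix $N$ has i.i.d.\ non-degenerate centered normal entries. Thus $\rank(A)=r$ almost surely. If $r=d$, then $F_\ka=\det(x_\sigma N)^2$ is a non-constant polynomial in $N$.

If $r<d$, condition on $(w,e)$. Then $A$ is fixed, and $B$ has a density because $\widetilde\sigma$ is invertible. Write $A=E\diag(I_r,0)E'$ with invertible $E,E'$. Then $\gamma_r(A,EE')=\det(EE')\ne0$, while $\gamma_r(A,0)=0$. Hence $F_\ka$ is a non-constant polynomial in $B$.
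\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The proofs above use the pre-averaging scheme only through \eqref{disc}, \eqref{noise} and the fact that each window involves only its own noise variables. All this remains true for \eqref{thin}, with $k_n/4$ in place of $k_n$ in the definitions of $g^n$ and $\varsigma_n$. The noise constant becomes $2\nu(g,2)=\nu(g,1)$. Thus $F_2=F_1$, which proves the first claim.

Write $\Gamma'=\Gamma_1'$ and $S=S_T^1=S_T^2$, and work on $\Omega_T^r$. The delta method gives
\[
u_n^{-1/2}(\widehat R_T^n-r)\stab\frac{U_T^1-U_T^2}{S\log2}.
\]
Given $\G$, the limit is centered normal with variance $V=6d(S\log2)^{-2}\int_0^T\Gamma'(\Xi_t)\,dt>0$.

By \eqref{taylor}, \eqref{sep} and \eqref{riemann}, we have $\xi_i^1-\xi_i^2=\Theta_i+O(\sqrt{u_n})$ with $\Theta_i=H_{i\delta_n}^\star(\eta_i^1-\eta_i^2)$. Moreover, $\E[\Theta_i^2\,|\,\HH_{i\delta_n}]=2\Gamma'(\Xi_{i\delta_n})$. The orthogonality argument of \eqref{orth}, applied to the pairs of blocks, and \eqref{riemann} yield
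\[
\delta_n\sum_i(\xi_i^1-\xi_i^2)^2\toop2\int_0^T\Gamma'(\Xi_t)\,dt.
\]
By \eqref{xi}, $\det(M_i^\ka)^2/S_T^{n,\ka}=\xi_i^\ka/((\ka u_n)^{r-d}S_T^{n,\ka})$. The denominators on the right tend to $S>0$, and $\delta_n\sum_i(\xi_i^\ka)^2=O(1)$. Hence $\widehat V_T^n\toop V$.

As $r$ is arbitrary, this proves the convergence to $\Phi$ and the statement about the level. The test is consistent because $\widehat R_T^n\toop R_T$ and $u_n\widehat V_T^n\toop0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ex}}\label{sec5.6}

Fix $\ka$ and a value $x$ of $\Xi_t$, and write $\psi_2=\psi_2(g_\ka)$ and $\widetilde w=(w^2,w^3)^\star$. Subtract multiples of the first row of $A+\la B$ from the other two, so that the last two rows of $A$ vanish. This shows that $\gamma_1(A,B)$ is the determinant of the matrix with columns
\[
\int_0^3G_j(s)\binom{1}{\widetilde w_s}dw_s^1+\sqrt{\psi_2}\binom{0}{\beta_j},\qquad j=1,2,3.
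\]
The $\beta_j\in\R^2$ collect the terms in $w'$ and $e$. They are i.i.d.\ centered normal and independent of $w$. Their law depends on $(g_\ka,\ka)$ only through $\psi_2$ and $\nu(g_\ka,\ka)$.

Given $\widetilde w$, the three columns are independent. For independent columns, the expected squared determinant depends only on the second moment matrix of each column. We may thus replace the $j$th column by $\sqrt{\psi_2}\,\binom{1}{\widetilde w_{s_j}+\beta_j}$. Here $s_1,s_2,s_3$ are independent of each other and of everything else, and $s_j$ has density $G_j^2/\psi_2$. Subtracting consecutive columns, we obtain
\begin{align*}
\psi_2^{-3}\,\Gamma_\ka(x)&=\E\big[\det\big(\widetilde w_{s_2}-\widetilde w_{s_1}+\beta_2-\beta_1,\ \widetilde w_{s_3}-\widetilde w_{s_2}+\beta_3-\beta_2\big)^2\big]\\
&=2\,\E[(s_2-s_1)(s_3-s_2)]+2\,\E[\|\beta_2-\beta_1\|^2]+\E[\det(\beta_2-\beta_1,\beta_3-\beta_2)^2].
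\end{align*}
The second line uses the independence of the Brownian increments given $(s_j)$, and $\E[s_{j+1}-s_j]=1$. Its first term equals $2(1-\tau(g_\ka))$. Under \eqref{match}, the other two terms and $\psi_2$ are the same for $\ka=1$ and $\ka=2$. This proves the formula for $S_T^1-S_T^2$.

Let $f$ be a tent function on an interval of length $\ell$, with its peak at the relative position $y\in(0,1)$. Direct integration gives
\[
\tau(f)=\ell^2\Big(\frac3{80}-\frac{y(1-y)}{20}\Big).
\]
The functions of \cite[Example 4.10]{FP14} satisfy \eqref{match} and are tents with the same $\ell=8/(8+\sqrt3)$. We have $y=1/2$ for $g$ and $y=(2-\sqrt3)/4$ for $h$. Hence $\tau(g)=\ell^2/40<11\ell^2/320=\tau(h)$. \hfill$\Box$

\end{document}
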